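\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate]{label=(\alph*)}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bL}{\mathbf{L}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\iv}[1]{\llbracket #1 \rrbracket}
\newcommand{\defn}[1]{\emph{#1}}
\renewcommand{\emptyset}{\varnothing}

\title{Measures for colored tori and cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

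\begin{document}

\begin{abstract}
Snowden classified the measures, in the sense of Harman and Snowden, for the automorphism group of the $n$-colored circle. We extend this classification to every dimension: for $s\ge2$, the $n$-colored $s$-torus has exactly $2^s(2n+2^s)^{n-1}$ measures, given by an explicit formula in terms of rooted forests. We also show that the number of measures for the $n$-colored $s$-cube is $\exp(2ns\log s+O(n^2s))$. For one color, the previous upper bound was doubly exponential in $s$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Harman and Snowden \cite{HS} attach a rigid tensor category to an oligomorphic group $G$ equipped with a measure. Their construction accounts for Deligne's interpolation categories, and also produces new examples such as the Delannoy category. The measures for $G$ are the ring homomorphisms out of a certain ring $\Theta(G)$, so one would like to know this ring.

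Snowden \cite{Sn1} computed it for a single dense order with $n$ colors. He found $2^n(n+1)^{n-2}$ measures for the circle, indexed by directed trees, and $(2n+2)^n$ measures for the line. Much less is known when there are several independent orders, even without colors. For two total orders, Snowden \cite{Sn2} found 37 measures with the help of a computer. In \cite[\S 1.5]{Sn2} he asked for the measures on two cyclic orders, and for the number of measures on $s$ total orders; the direct approach already involves about two million variables when $s=3$. Nekrasov and Snowden \cite[\S 1.3]{NS} bounded this number by $O(2^{(2s+1)!^{s-1}})$, which is roughly $\exp\exp(s^2\log s)$. More recent classifications, such as \cite{CR,Sn3}, concern other structures, and we know of no further progress on these two questions.

In this paper we answer the first question, for any number of cyclic orders and colors. For the second, we determine the logarithm of the number of measures asymptotically.

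\subsection{Statement of results}

Let $\Sigma$ be a set of $n\ge1$ colors. Choose a countable subset $\bT$ of $(\bR/\bZ)^s$ on which every coordinate is injective, and a coloring $\sigma\colon\bT\to\Sigma$ in which every color is dense in $(\bR/\bZ)^s$. The coordinates give $s$ cyclic orders on $\bT$. Let $G$ be the group of permutations of $\bT$ that preserve the coloring and each of the orders.

Let $A\subset\bT$ be finite with $\#A\ge2$, and let $x\notin A$. A \defn{corner point} of $x$ in direction $\epsilon\in\{\pm\}^s$ is a point of $A$ which, for every $i$, is adjacent to $x$ on side $\epsilon_i$ in the $i$th order on $A\cup\{x\}$. A \defn{signed forest} $F$ is a rooted forest with vertex set $\Sigma$, together with a function $\omega\colon\Sigma\to\{\pm\}^s$ such that $\omega(c)=\pm\omega(d)$ whenever $c$ and $d$ lie in the same tree. Write $c\prec d$ if $c$ is a proper ancestor of $d$. For $x$ of color $c$, put
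\begin{equation}\label{eq:main}
\begin{split}
\mu_F(G(A)x)={}&\iv{\text{$x$ has a corner point $b$ in direction $\omega(c)$, and $c\prec\sigma(b)$}}\\
&-\iv{\text{$x$ has a corner point $a$ in direction $-\omega(c)$, and $c\preceq\sigma(a)$}}.
\end{split}
\end{equation}
Here $G(A)$ is the pointwise stabilizer of $A$, and $\iv{P}$ is 1 if $P$ holds and 0 otherwise.

\begin{theorem}\label{thm:torus}
Let $s\ge2$. For each signed forest $F$ there is a unique $\bZ$-valued measure $\mu_F$ for $G$ satisfying \eqref{eq:main}. These measures identify the ring $\Theta(G)$ with $\prod_F\bZ$. The number of factors is
\[
2^s\,(2n+2^s)^{n-1}.
\]
\end{theorem}

In particular, two cyclic orders without colors carry exactly four measures. For $s=1$, formula \eqref{eq:main} gives the measures of \cite{Sn1}, each one $n+1$ times (Remark~\ref{rmk:circle}). It therefore describes all measures in all dimensions.

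Removing a point $\infty$ from $\bT$ leaves a colored set $\bL$ with $s$ total orders, which we call the \defn{cube}. Its automorphism group is the stabilizer $H$ of $\infty$.

\begin{theorem}\label{thm:cube}
There is an absolute constant $C$ such that, for all $s\ge2$ and $n\ge1$, we have $\Theta(H)\cong\bZ^M$ with
\[
\big(\tfrac12\,s!\,(s-1)!\big)^n\le M\le C^{n^2s}s^{2ns}.
\]
In particular, $\log M=2ns\log s+O(n^2s)$.
\end{theorem}

That $\Theta(H)$ is a power of $\bZ$ also follows from \cite{NS}; the bounds are the new content. We do not obtain an exact formula for $M$.

\subsection{Summary of proof}

As in Nekrasov's method \cite{Ne,HNS}, we describe a measure by its values on one-point extensions. Such a value depends only on the structure formed by the new point and its neighbors, which we call a star. The argument then goes as follows.
\begin{enumerate}
\item A star splits if the orders can be divided into two groups with no neighbor in common. By doubling the center of a split star, we show that the relative positions of the neighbors never matter. Only their positions relative to the center do.
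\item On the torus, a parity argument then shows that split stars have measure zero. Only corner points contribute, and the remaining equations describe a forest.
\item On the cube, split stars survive. For one color and away from the boundary, we show that a measure is built from a nested family of sets of orders, each of which points to one further order. The latter is the dictator in Arrow's theorem.
\item Each further color, and the boundary, adds only $O(s)$ bits of information for a given color of the center. An explicit recursion gives the lower bound.
\end{enumerate}

\subsection{Tensor categories}

Each measure found here yields a rigid tensor category over any field, by \cite{HS}. We do not study abelian versions of these categories; see \cite{CS} for what can happen with a single order.

\subsection{Outline}

Section~\ref{s:group} translates measures into combinatorial terms, and \S\ref{s:star} develops the theory of stars. Theorem~\ref{thm:torus} is proved in \S\ref{s:torus}. The upper bound in Theorem~\ref{thm:cube} occupies \S\ref{s:interior} and \S\ref{s:upper}, and the lower bound is proved in \S\ref{s:lower}.

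\subsection{Notation}

\begin{description}[align=right,labelwidth=2.25cm,leftmargin=!]
\item[{$[s]$}] the set $\{1,\dots,s\}$ indexing the orders; we assume $s\ge2$
\item[$\bar J$] the complement of $J$ in $[s]$
\item[$Ax$] the set $A\cup\{x\}$
\item[$m(x|A)$] the measure of the orbit of $x$ under the stabilizer of $A$
\end{description}

\section{The colored torus and its symmetries}\label{s:group}

\subsection{Cells and open subgroups}

By back-and-forth, $\bT$ and $\bL$ are homogeneous, and they contain every finite colored set with $s$ cyclic, respectively total, orders. A finite set $A$ (non-empty in the case of $\bT$) divides each order into open intervals, called \defn{gaps}. An orbit of its stabilizer on the complement of $A$ is specified by a color and one gap in each order. We call these orbits the \defn{cells} over $A$. In a set with $s$ total orders, the \defn{sign vector} of $a$ over $x$ is the $t\in\{\pm\}^s$ with $t_i=+$ exactly when $a>_ix$.

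\begin{proposition}\label{prop:open}
The open subgroups of $H$ are the groups $H(A)$, with $A\subset\bL$ finite.
\end{proposition}

\begin{proof}
The group $H(A)$ is primitive on each cell over $A$. Indeed, an invariant equivalence relation that contains one pair with sign vector $t$ contains all such pairs, and given two points of the cell, some third point has sign vector $t$ over both.

Let $U$ be open, and let $A$ be minimal with $H(A)\subset U$. Suppose $H(B)\subset U$ and $a\in A\setminus B$, and put $A'=A\setminus\{a\}$. Then $U\cap H(A')$ contains $H(A)$, and it also contains $H(A'\cup B)$, which moves $a$. By primitivity it equals $H(A')$, contradicting minimality. So $A\subset B$. Taking $B=gA$ with $g\in U$ shows that $U$ preserves the ordered set $A$, whence $U=H(A)$.
\end{proof}

Since $\infty$ was arbitrary, the open subgroups of $G(A)$, for $A\ne\emptyset$, are the $G(B)$ with $B\supset A$.

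\subsection{Measures}

We recall the definition from \cite{HS}. Consider sets on which some open subgroup acts with open stabilizers and finitely many orbits, where the subgroup may be shrunk at will. A \defn{measure} assigns to each such set an element of a commutative ring. It is required to be additive, invariant under isomorphism and conjugation, and equal to 1 on a point. It must also satisfy $\mu(X)=\mu(Y)\mu(Z)$ whenever $X\to Y$ is a map of transitive sets with fiber $Z$. The universal measure takes values in the ring $\Theta$, which has no $\bZ$-torsion \cite[Theorem~5.1]{HS}.

\begin{proposition}\label{prop:ring}
The rings $\Theta(G)$ and $\Theta(H)$ are finite products of copies of $\bZ$. A $\bZ$-valued measure takes values in $\{0,\pm1\}$ on cells.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:open}, both rings are generated by the classes of cells in $\bL$. A cell is defined over at most $2s$ points, so there are finitely many such classes. Order a cell by $<_1$, and let $u$ and $v$ be the classes of its parts below and above a point $x$. By conjugation invariance they do not depend on $x$. So the cell has class $1+u+v$, and the part strictly between two of its points has class $-1$. The two projections of $\{(y,y'):y<_1y'<_1x\}$ now give $u^2=-u$, and likewise $v^2=-v$. This proves the second claim. It also shows that each ring is generated by finitely many idempotents, and is thus a finite product of quotients of $\bZ$. As there is no torsion, each factor is $\bZ$.
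\end{proof}

It therefore suffices to study $\bZ$-valued measures.

\begin{definition}
A \defn{weight} is an integer-valued function on cells, written $m(x|A)$ on the cell of $x$ over $A$, which depends only on the isomorphism type of $(Ax,x)$ and satisfies the following two conditions. On the torus we only use sets with $\#A\ge2$.
\begin{itemize}
\item[(A)] If $p$ is a cell over $A$ and $z\notin A$, then $m(p)=\iv{z\in p}+\sum m(p')$, where $p'$ runs over the cells over $Az$ contained in $p$.
\item[(F)] For distinct $x,y\notin A$, we have $m(x|A)\,m(y|Ax)=m(y|A)\,m(x|Ay)$.
\end{itemize}
\end{definition}

These are the relations for measures on a Fra\"iss\'e class given in \cite[Proposition~2.7]{HNS}.

\begin{proposition}\label{prop:weight}
For both $G$ and $H$, restriction to cells is a bijection from $\bZ$-valued measures to weights.
\end{proposition}

\begin{proof}
We treat $G$; the proof for $H$ is the same. A measure restricts to a weight, which determines it. Conversely, by \cite[\S 3.5]{Sn1}, to give a measure it is enough to give normalized additive functions on $G(A)$-sets, for $\#A\ge2$, that are multiplicative in fibrations and compatible with conjugation and restriction. By Proposition~\ref{prop:open}, a transitive $G(A)$-set is the orbit of a tuple $(x_1,\dots,x_k)$ of distinct points outside $A$, and maps between such sets are coordinate projections. Give this orbit the value $\prod_jm(x_j|Ax_1\cdots x_{j-1})$. By (F), this does not depend on the ordering of the tuple, and multiplicativity follows. Conjugation invariance is clear. Compatibility with restriction to $G(Az)$ follows by induction on $k$, using (A) to sum over the positions of $x_k$.
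\end{proof}

\section{Stars}\label{s:star}

\subsection{The definition}

Fix a weight $m$ on the cube and a color $c$. A \defn{structure} is a finite colored set with $s$ total orders. Let $x$ be a point of color $c$ in a structure $Ax$, with $A\ne\emptyset$. A \defn{slot} is a pair $(i,\pm)$. A point \defn{fills} this slot if it is adjacent to $x$ on side $\pm$ in order $i$, and it is then a \defn{neighbor} of $x$. A neighbor is \defn{simple} if it fills only one slot. The \defn{star} $X$ of $x$ is the substructure formed by $x$, its \defn{center}, and the neighbors. By (A), the value $m(x|A)$ depends only on $X$, and we denote it by $m(X)$. The star is \defn{bounded} if every slot is filled, and \defn{monochrome} if all its points have color $c$.

For $\emptyset\ne J\subset[s]$ and $\epsilon\in\{\pm\}^J$, the slots $(i,\epsilon_i)$ with $i\in J$ form the \defn{$J$-corner} $\epsilon$. A neighbor filling all of them is a \defn{$J$-corner point}. For each $i\in J$, add to $X$ a point $r_i$ of color $c$ that lies in the gap of $x$ in order $i$ and in no other order. Then (A) gives the \defn{expansion}
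\begin{equation}\label{eq:expand}
m(X)=\sum_{\epsilon\in\{\pm\}^J}m(X^\epsilon),
\end{equation}
where $X^\epsilon$ retains the $J$-corner $\epsilon$ of $X$ and has the simple neighbors $r_i$ in the opposite corner.

\subsection{Split stars}

The \defn{$J$-part} of a star is the substructure formed by the center and its neighbors in the orders of $J$. It is bounded if all slots in these orders are filled. For $\emptyset\ne J\ne[s]$, the star \defn{splits along $J$} if its $J$-part $N$ and its $\bar J$-part $N'$ meet only in the center. We then say that it has \defn{parts} $(N,N')$.

Suppose $X$ has parts $(N,N')$ with $N'$ bounded, and let $t\in\{\pm\}^s$. Add a point of color $c$ with sign vector $t$ over $x$. For $i\in J$ place it next to $x$, and for $i\notin J$ place it immediately beyond the neighbor in slot $(i,t_i)$. Let $X_t$ be the new star of $x$. It has parts $(N_t,N')$, where $N_t$ depends only on $N$ and $t$. We have $(X_t)_t\cong X_t$. The star $(X_t)_{-t}$ depends only on $t$ and $N'$. Its $J$-part has just two neighbors, with sign vectors $\pm t$, and we denote this part by $E_t$. By (A), if $t|_{\bar J}$ is held fixed then
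\begin{equation}\label{eq:sum}
m(X)=\sum_{t|_J}m(X_t).
\end{equation}

\begin{lemma}\label{lem:twin}
Suppose $X$ and $Y$ have parts $(N,N')$ and $(N,N'')$, with $N'$ and $N''$ bounded. Then $m(X)m(Y_{-t})=m(Y)m(X_t)$. In particular, if $m(X)\ne0$ then $m(X_t)=m(X_{-t})$.
\end{lemma}

\begin{proof}
We build a structure $Axy$, where $A$ is the disjoint union of the sets of neighbors in $N$, $N'$ and $N''$. For $i\in J$, amalgamate the $i$th orders of $X$ and $Y$ over $N$. Then replace the center by consecutive points $x$ and $y$, with $y$ on side $t_i$. For $i\notin J$, delete the two neighbors in order $i$ from each of $X$ and $Y$, and amalgamate over $N$. Then replace the center by two consecutive triples: $x$ between its deleted neighbors, and, on side $t_i$ of this triple, $y$ between its deleted neighbors. The stars of $x$ over $A$ and $Ay$ are $X$ and $X_t$. Those of $y$ over $A$ and $Ax$ are $Y$ and $Y_{-t}$. Now apply (F).
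\end{proof}

\begin{proposition}\label{prop:ratio}
The weight of a star with parts $(N,N')$, where $N'$ is bounded, depends only on $N$ and $N'$; denote it by $m(N,N')$. For each $N$ there is a $t$ such that $m(N,-)$ is a rational multiple of $m(E_t,-)$, wherever the former is defined.
\end{proposition}

\begin{proof}
Fix $N$. We may assume that some $X$ with parts $(N,N')$ has $m(X)\ne0$. By \eqref{eq:sum}, there is a $t$ with $m(X_t)\ne0$. For any $Y$ with parts $(N,N'')$, Lemma~\ref{lem:twin} gives
\[
m(X)m(Y_t)=m(Y)m(X_{-t})=m(Y)m(X_t).
\]
Applied to $X_t$ and $Y_t$, it gives $m((Y_t)_{-t})=m(Y_t)$. Therefore
\[
m(Y)=\frac{m(X)}{m(X_t)}\,m((Y_t)_{-t}).
\]
The last star depends only on $t$ and $N''$, so both claims follow.
\end{proof}

\subsection{Diagrams}

The \defn{diagram} of a bounded star records, for each neighbor, its color, its sign vector over the center, and the slots it fills.

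\begin{proposition}\label{prop:local}
The weight of a bounded star depends only on its diagram.
\end{proposition}

\begin{proof}
Two stars with the same diagram differ by a sequence of swaps. Each swap exchanges two points $a$ and $b$ that are consecutive in one order, neither being the center or a neighbor in that order. Apply \eqref{eq:expand} with $J=[s]$ before and after a swap, putting the points $r_i$ at the top of the orders other than their own. In a given term, if $a$ or $b$ is no longer a neighbor then the swap has no effect. Otherwise both lie in the retained corner. The star then splits along the set of orders in which $a$ is a neighbor, and the swap changes neither part. Apply Proposition~\ref{prop:ratio}.
\end{proof}

We define the \defn{$J$-diagram} in the same way, using only the slots in the orders of $J$ but keeping full sign vectors. Any $J$-diagram $N$ and any $\bar J$-diagram $N'$ come from a split star, so $m(N,N')$ is defined. A $J$-diagram is \defn{reduced} if one corner is filled by simple neighbors of color $c$; the opposite corner is its \defn{retained} corner. A function on $J$-diagrams is a \defn{corner sum} if it has the form $\Lambda(N)=\sum_a\lambda(a)$, where $a$ runs over the $J$-corner points and $\lambda(a)$ depends only on the color and sign vector of $a$.

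\begin{lemma}\label{lem:corner}
Let $f$ be a function on $J$-diagrams, or on monochrome ones, that satisfies \eqref{eq:expand}. Suppose $f$ vanishes on each reduced diagram whose retained corner is not filled by a single point. Then $f$ is a corner sum, and the coefficients $\lambda(a)$ can be taken to be values of $f$.
\end{lemma}

\begin{proof}
Expand, giving each $r_i$ the sign $+$ in every order other than $i$. The terms that remain correspond to corner points, and each depends only on the color and sign vector of that point.
\end{proof}

\section{Classification of measures on the torus}\label{s:torus}

\subsection{Reduction to corner points}

\begin{proposition}
Let $m$ be a weight on the torus. There are unique integers $\lambda^\epsilon_{c,d}$, for $c,d\in\Sigma$ and $\epsilon\in\{\pm\}^s$, such that
\begin{equation}\label{eq:cornersum}
m(x|A)=\sum_a\lambda^{\epsilon(a)}_{\sigma(x),\sigma(a)},
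\end{equation}
where $a$ runs over the corner points of $x$ and $\epsilon(a)$ is the direction of $a$.
\end{proposition}

\begin{proof}
Restrict the corresponding measure to $H$. The value of a bounded star is unchanged if we close up its orders and cut each one open just below the lower neighbor. After this, a neighbor has sign $-$ in order $i$ exactly when it fills $(i,-)$. By Proposition~\ref{prop:local}, the value thus depends only on the colors and on the slots that the neighbors fill.

Suppose a bounded star $X$ splits along $J$ and $m(X)\ne0$. Then $m(X_t)$ depends only on $t|_J$, and it equals $m(X_{-t})$ by Lemma~\ref{lem:twin}. So \eqref{eq:sum} shows that $m(X)$ is even, contrary to Proposition~\ref{prop:ring}. Hence bounded split stars have weight zero, and Lemma~\ref{lem:corner} gives \eqref{eq:cornersum}. Uniqueness holds because a cell can have exactly one corner point, with any color and direction.
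\end{proof}

\subsection{The equations}

Let $*$ be a symbol standing for an absent corner point, and put $\lambda^\epsilon_{c,*}=0$.

\begin{proposition}
Formula \eqref{eq:cornersum} defines a weight if and only if the following hold for all $c,d,e\in\Sigma$, all $a,b\in\Sigma\cup\{*\}$, and all directions $\epsilon\ne\pm\eta$:
\begin{align}
\textstyle\sum_\theta\lambda^\theta_{c,d}&=-\delta_{c,d},\label{T1}\\
\lambda^\epsilon_{c,d}\lambda^\eta_{e,d}&=0,\label{T2}\\
\lambda^\epsilon_{c,d}\lambda^{-\eta}_{e,c}&=\lambda^\epsilon_{e,d}\lambda^\eta_{c,e},\label{T3}\\
(\lambda^{-\eta}_{c,a}+\lambda^\eta_{c,b})(\lambda^{-\eta}_{e,c}+\lambda^\eta_{e,b})&=(\lambda^{-\eta}_{e,a}+\lambda^\eta_{e,b})(\lambda^{-\eta}_{c,a}+\lambda^\eta_{c,e}).\label{T4}
\end{align}
\end{proposition}

\begin{proof}
When a point $z$ subdivides a cell, each old corner point survives in exactly one piece. The point $z$ becomes a corner point only if it lies in all $s$ gaps, and it then does so once in each direction. So (A) is equivalent to \eqref{T1}.

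Now consider (F), with $x$ of color $c$ and $y$ of color $e$. Let $I$ be the set of orders in which $x$ and $y$ share a gap of $A$, and let $\eta\in\{\pm\}^I$ give the side of $x$ on which $y$ lies in these gaps. If $I=\emptyset$ there is nothing to check.

Suppose $\emptyset\ne I\ne[s]$. The corner points of $x$ over $Ay$ are those over $A$ whose direction restricts to $-\eta$. The corner points of $y$ over $Ax$ are those over $A$ whose direction restricts to $\eta$. Multiply out (F) and cancel the common terms. Each remaining term involves two directions that agree in some order of $I$, and so comes from a common corner point of $x$ and $y$. These directions differ outside $I$, so the term vanishes if \eqref{T2} holds. Conversely, let one point be the only corner point of both $x$ and $y$, in directions neither equal nor opposite, and let $y$ be the closer to it in all shared gaps. Then (F) is \eqref{T2}.

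Suppose $I=[s]$. There are at most two corner points, and if there are two then their directions are opposite. If no direction other than $\pm\eta$ occurs, (F) is \eqref{T4}. Otherwise (F) is the sum of one instance of \eqref{T3} for each corner point. Every instance of these two equations arises on its own.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:torus}}

We solve the equations. An \defn{axis} is a pair $\{\pm\eta\}$. By \eqref{T1} and \eqref{T2}, each color $d$ has a unique axis such that $\lambda^\epsilon_{c,d}=0$ for all $c$ and all $\epsilon$ off that axis. In \eqref{T3}, take $e=c$ and take $\eta$ on the axis of $c$. The difference $\lambda^{-\eta}_{c,c}-\lambda^\eta_{c,c}$ is odd by \eqref{T1}, so $\lambda^\epsilon_{c,d}=0$. Thus $\lambda^\epsilon_{c,d}$ vanishes unless $c$ and $d$ both have axis $\{\pm\epsilon\}$. Conversely, this condition implies \eqref{T2} and \eqref{T3}.

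We may now treat the colors with a given axis $\{\pm\eta\}$ on their own. Equation \eqref{T4} is the sum of its cases $a=*$ and $b=*$, apart from a term $\lambda^{-\eta}_{c,a}\lambda^\eta_{e,b}$ on both sides. These two cases are exchanged by $\eta\leftrightarrow-\eta$ and $c\leftrightarrow e$. Put $u_{c,d}=\lambda^\eta_{c,d}$, so that $\lambda^{-\eta}_{c,d}=-u_{c,d}-\delta_{c,d}$. The case $a=*$ reads
\begin{equation}\label{eq:RB}
u_{c,b}u_{e,b}=u_{c,e}u_{e,b}+u_{e,c}u_{c,b}+\delta_{c,e}u_{c,b}.
\end{equation}
(This is the Rota--Baxter identity on a product of copies of the base ring. Over a field, Gubarev \cite{Gu} described its solutions by rooted trees. We solve it directly.)

For $c=e$, the equation says that $w_c=2u_{c,c}+1$ is $\pm1$ and that $u_{c,b}\in\{0,w_c\}$ for $b\ne c$. Write $c\prec b$ if $b\ne c$ and $u_{c,b}\ne0$. For $c\ne e$ and $b\in\{c,e\}$, it says that $\prec$ is antisymmetric. For distinct $b,c,e$ it says
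\[
\iv{c\prec b}\iv{e\prec b}=\iv{c\prec e\prec b}+\iv{e\prec c\prec b}.
\]
This means that $\prec$ is transitive and that the predecessors of each element form a chain. So $\prec$ is the ancestor relation of a rooted forest. With $\omega(c)=w_c\eta$, the solutions are exactly
\[
\lambda^{\omega(c)}_{c,d}=\iv{c\prec d},\qquad\lambda^{-\omega(c)}_{c,d}=-\iv{c\preceq d}.
\]
This description does not distinguish $\eta$ from $-\eta$, so the case $b=*$ holds as well.

Thus weights correspond bijectively to signed forests via \eqref{eq:main}. Propositions~\ref{prop:ring} and~\ref{prop:weight} give the ring isomorphism. Finally, there are $\binom{n-1}{k-1}n^{n-k}$ rooted forests on $\Sigma$ with $k$ trees, and each has $2^{sk}2^{n-k}$ choices of $\omega$. The sum over $k$ is $2^s(2n+2^s)^{n-1}$. \qed

\begin{remark}\label{rmk:circle}
Let $s=1$. Join the roots of a signed forest to a new vertex. Give the label $c$ to the edge from $c$ to its parent, and direct it towards the parent exactly when $\omega(c)=+$. We obtain a directed $\Sigma$-labeled tree $T$ with one of its $n+1$ vertices marked. Formula \eqref{eq:main} then agrees with the formula for $\mu_T$ in \cite[\S 5.3]{Sn1}, whichever vertex is marked. For $s\ge2$, the cells with only one corner point detect the marked vertex.
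\end{remark}

\section{The interior of the cube}\label{s:interior}

\subsection{The main result}

Fix a weight $m$ on the cube and a color $c$. Until \S\ref{ss:conseq}, all stars and diagrams are bounded and monochrome. For $J$ proper, let $V_J$ be the $\bQ$-span of the functions $m(-,N')$ on $J$-diagrams, and put $V_{[s]}=\bQ m$.

A \defn{hierarchy} is a family of non-empty subsets of $[s]$, called \defn{nodes}, together with a \defn{target} $\ell(J)\notin J$ for each proper node $J$, subject to the following conditions. The set $[s]$ is a node, any two nodes are nested or disjoint, and the minimal nodes, or \defn{leaves}, partition $[s]$. Moreover, the children of any other node can be indexed by $\bZ/k$ so that $\ell(J_j)\in J_{j+1}$.

\begin{proposition}\label{prop:hier}
There are a hierarchy, a vector $\eta\in\{\pm\}^s$, and for each node $J$ a corner sum $\Lambda_J$ on $J$-diagrams, with integer coefficients $|\lambda_J(t)|\le2$, having the following properties. Define $f_J=P_J+\Lambda_J$, where $P_J=0$ for a leaf, and otherwise $P_J$ is the product of the $f_{J'}$ over the children $J'$. Say that $t$ is \defn{aligned} on $J$ if $t|_J=\pm\eta|_J$.
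\begin{enumerate}
\item The function $f_J$ spans $V_J$ and takes values in $\{0,\pm1\}$. In particular, $m=\pm f_{[s]}$.
\item We have $\lambda_J(t)=0$ unless $t$ is aligned on $J$. If $J$ is proper then $\lambda_J(t)$ depends only on $t|_J$ and $t_{\ell(J)}$.
\item If $J$ is proper and $t$ is aligned on each leaf in $J$, then $f_J(E_t)\ne0$.
\end{enumerate}
\end{proposition}

We construct the nodes from the leaves upwards. Each proper node receives an axis in $\{\pm\}^J$ that restricts to the axes of its children, and during the construction ``aligned'' refers to these axes. Note that (b) for the descendants of $J$ implies that $P_J$ only involves signs in the orders of $J$.

\subsection{Two constraints}

Write $f(x|A)$ for the value of $f$ on the $J$-diagram of $x$ over $A$. For $f,g\in V_J$ we have
\begin{align}
f(x|A)g(y|Ax)&=g(y|A)f(x|Ay),\label{eq:FF}\\
f(x|A)m(y|Ax)&=m(y|A)f(x|Ay)\quad\text{if $x,y$ share no gap in the orders of $\bar J$}.\label{eq:Fm}
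\end{align}
To see this, suppose $f=m(-,N')$. Add new points to $A$ that give $x$ the $\bar J$-diagram $N'$. Each goes next to $x$ in the orders where it is to be a neighbor, and at the appropriate end of the other orders. For \eqref{eq:FF}, do the same for $y$. Then apply (F). For $J$ proper, \eqref{eq:sum} and Lemma~\ref{lem:twin} also give
\begin{equation}\label{eq:twin}
f(N)=\sum_{t|_J}f(N_t),\qquad f(N)g(N_{-t})=g(N)f(N_t).
\end{equation}
To \defn{detach} a neighbor along $I$ is to replace it by two points with the same sign vector, one taking its slots in the orders of $I$ and the other taking the rest.

\begin{lemma}\label{lem:axis}
Let $f=P+\Lambda\in V_K$, with $\Lambda$ a corner sum. Suppose $t|_K\ne\pm t'|_K$, and let $I$ be the set of $i\in K$ with $t_i=t'_i$. If $P$ is unchanged by detaching along $I$, then $\lambda(t)\lambda(t')=0$.
\end{lemma}

\begin{proof}
Choose $Axy$ so that one point $b\in A$ is a $K$-corner point of both $x$ and $y$ over $A$, with sign vectors $t$ and $t'$, and all their other neighbors are simple. Put $y$ between $x$ and $b$ in the orders of $I$. In the orders of $K\setminus I$, the points $x$ and $y$ lie on opposite sides of $b$. So by adding a point to $A$, we can detach $b$ along $I$ in the diagram of either one without affecting the other.

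Doing this for $x$ subtracts $\lambda(t)$ from $f(x|A)$, and fixes the other three terms of \eqref{eq:FF} with $g=f$. Hence $\lambda(t)f(y|Ax)=0$. The same argument applies after detaching for $y$, which subtracts $\lambda(t')$ from $f(y|Ax)$. The lemma follows.
\end{proof}

We write sign vectors as pairs in $\{\pm\}^K\times\{\pm\}^{\bar K}$.

\begin{lemma}\label{lem:arrow}
Let $K$ be proper, $f\in V_K$, $\eta\in\{\pm\}^K$ and $\kappa\ne0$. Let $S\colon\{\pm\}^{\bar K}\to\{0,1\}$ satisfy $S(\theta)+S(-\theta)=1$. Suppose that, for all $\theta,\theta'$, the value of $f$ on the diagram with the two neighbors $(\eta,\theta)$ and $(-\eta,\theta')$ is $\kappa(S(\theta)-S(\theta'))$. Then $S$ depends on only one coordinate.
\end{lemma}

\begin{proof}
Let $a,x,y,b$ occur in this sequence, in direction $\eta$, in the orders of $K$. The other orders are arbitrary. Write $S_{xy}$ for the value of $S$ on the signs of $y$ over $x$. By \eqref{eq:FF},
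\[
(S_{xb}-S_{xa})(S_{yb}-S_{yx})=(S_{yb}-S_{ya})(S_{xy}-S_{xa}).
\]
Choose $a$ with $S_{xa}=1$. We find that $S_{xy}=S_{yb}=1$ implies $S_{xb}=1$.

We finish with the ultrafilter proof of Arrow's theorem \cite{KS}. Identify $\theta$ with its set of positive coordinates. Replacing $S$ by $1-S$ if necessary, assume $S(\bar K)=1$. We have shown that $S(U)=S(U')=1$ and $U\cap U'\subset W\subset U\cup U'$ imply $S(W)=1$. So $S^{-1}(1)$ is closed under intersections and supersets, and it contains exactly one set from each complementary pair. It is an ultrafilter on a finite set, and is therefore principal.
\end{proof}

\subsection{The leaves}

By (A), some star has non-zero weight. Choose such a star $X_0$ and a partition of $[s]$ such that no neighbor of $X_0$ serves in two different blocks, with the number of blocks as large as possible. The blocks will be the leaves. If there is only one, then $m$ is a corner sum by Lemma~\ref{lem:corner}, and Lemma~\ref{lem:axis} proves the proposition. Assume from now on that there are at least two.

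\begin{lemma}\label{lem:leaf}
Each leaf $J$ has an axis, a target and a corner sum for which (a)--(c) hold. A star with no aligned $J$-corner point has weight zero.
\end{lemma}

\begin{proof}
Let $f=m(-,N')$, where $N'$ is the $\bar J$-diagram of $X_0$. By maximality and Lemma~\ref{lem:corner}, $f$ is a corner sum. By Lemma~\ref{lem:axis}, it is supported on one axis $\{\pm\eta\}$. Put $S(\theta)=\lambda(\eta,\theta)$. The first identity in \eqref{eq:twin} gives $\lambda(-\eta,\theta)=-S(\theta)$.

If $\#J\ge2$, choose the sign of $f$ so that $S(\theta_1)=1$ for some $\theta_1$. Let $N$ be a reduced diagram with corner point $(\eta,\theta_1)$. If $\#J=1$, then $S$ takes two consecutive values. We may assume these are $S(\theta_0)=0$ and $S(\theta_1)=1$, as adding a constant to $S$ does not change $f$. Let $N$ have neighbors $(-\eta,\theta_0)$ and $(\eta,\theta_1)$. In both cases, for $t=(\eta,\theta)$ we have
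\[
f(N)=1,\qquad f(N_t)=S(\theta),\qquad f(N_{-t})=1-S(-\theta).
\]
So $S(\theta)+S(-\theta)=1$ by \eqref{eq:twin}, and $S$ takes values in $\{0,1\}$. Lemma~\ref{lem:arrow} provides the target, and (b) and (c) hold with $f_J=f$.

Suppose the star of $y$ over $A$ has no aligned $J$-corner point. Insert $x$ next to $y$ in the orders of $J$, and at an end of each other order, so that $y$ has sign vector $(\eta,\theta_1)$ over $x$. Then $f(x|A)=0$ and $f(x|Ay)=1$. Hence $m(y|A)=0$ by \eqref{eq:Fm}.

It follows that each $g\in V_J$ is a corner sum on the same axis, given as above by a function $S_g$. If $g(N)=0$ then $g(N_t)=0$ for all $t$, by \eqref{eq:twin}. Then $S_g$ is zero if $\#J\ge2$, and constant if $\#J=1$. In either case $g=0$, which proves (a).
\end{proof}

\subsection{The inductive step}

\begin{lemma}\label{lem:detach}
Let $J$ be a proper node that has already been constructed. Let $b$ be a $J$-corner point of a star, aligned on each leaf in $J$, and let $L$ be the set of orders in which $b$ is a neighbor. If $\ell(J)\notin L$, or if $b$ is not aligned on $J$, then detaching $b$ along $J$ does not change the weight.
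\end{lemma}

\begin{proof}
Let the star be $Ay$, and let $t$ be the sign vector of $b$. Insert $x$ at the end $-t_i$ of order $i$ for $i\in L\setminus J$. In every other order, insert it next to $b$ on the side facing $y$. Then $x$ and $y$ share gaps exactly in the orders of $J$. The $J$-diagram of $x$ over $Ay$ is $E_t$, except for the signs of $y$ in $L\setminus J$. By (b) and (c), we have $f_J(x|Ay)=f_J(E_t)\ne0$.

Now add to $A$ a point lying between $y$ and $b$ in the orders of $L\setminus J$, and just beyond $b$ in the others. This detaches $b$ in the star of $y$ over $A$. It does not change $f_J(x|A)$, $f_J(x|Ay)$ or $m(y|Ax)$. By \eqref{eq:Fm}, it does not change $m(y|A)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hier}]
The maximal nodes constructed so far partition $[s]$, and each has its target in another one. So some of them form a cycle $J_1,\dots,J_k$ with $k\ge2$. Their union $K$ will be the next node. Put $P=\prod_jf_{J_j}$.

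\textit{Step 1: each $g\in V_K$ has the form $\kappa P+\Lambda$, with $\Lambda$ a corner sum.} By (a) for the $J_j$, there is a constant $\kappa$ such that $g=\kappa P$ on the diagrams in which no neighbor serves in two different $J_j$. Let $N$ be a reduced $K$-diagram whose retained corner is not a single point. Obtain $\tilde N$ by detaching all neighbors along all the $J_j$. Then $g(\tilde N)=\kappa P(N)$. Since $P$ satisfies \eqref{eq:expand}, it suffices by Lemma~\ref{lem:corner} to prove $g(N)=g(\tilde N)$.

If some leaf in $K$ has no aligned corner point, both sides vanish by Lemma~\ref{lem:leaf}. Otherwise, each point $b$ of the retained corner is a neighbor in a set of orders $L\subsetneq K$ that is a union of leaves, and $b$ is aligned on these leaves. Take a minimal node, allowing $K$, that meets $L$ and is not contained in $L$. Each of its children is inside $L$ or disjoint from $L$. As the children form a cycle, some child $J\subset L$ has $\ell(J)\notin L$. This $J$ is a maximal node in $L$, and Lemma~\ref{lem:detach} lets us detach $b$ along it. Repeating, we detach $b$ along all maximal nodes in $L$ without changing $g$. This procedure takes $N$ and $\tilde N$ to the same diagram, so $g(N)=g(\tilde N)$.

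\textit{Step 2: the axis.} Suppose $t$ is not aligned on some $J_j$. Take a reduced diagram with corner point $t$, and detach that point along $J_j$. This does not change $P$, and by Lemma~\ref{lem:leaf} or Lemma~\ref{lem:detach} it does not change $g$. So $\lambda(t)=0$. Lemma~\ref{lem:axis} now shows that $\lambda$ is supported on a single axis $\{\pm\eta\}\subset\{\pm\}^K$, aligned on every $J_j$. (If $\lambda=0$, choose any such axis.)

From now on let $N$ be the $K$-diagram of $X_0$. Take $g=m(-,N')$ with $N'$ the rest of $X_0$, or $g=m$ if $K=[s]$. Then $\kappa=\pm1$, and we put $f_K=\kappa g=P+\Lambda_K$. The coefficients of $\Lambda_K$ are values of $f_K-P$, so $|\lambda_K|\le2$. If $K=[s]$, the proof is finished. Assume that $K$ is proper.

\textit{Step 3: the target.} The only $K$-corner point of $N_t$ is the new one. If $g\in V_K$ has $\kappa=0$ then $g(N)=0$, so $g(N_t)=0$ for all $t$ by \eqref{eq:twin}, and so $g=0$. This proves (a).

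Each factor of $P$ satisfies (F), by \eqref{eq:FF}, and hence so does $P$. Taking $x$ and $y$ adjacent in every order, and using $P(N)\ne0$, we get $P(N_t)=P(N_{-t})$. The same holds for $f_K$, so $\lambda_K(t)=\lambda_K(-t)$. Since $P(N_t)$ depends only on $t|_K$, the sum $\sum_{t|_K}P(N_t)$ is even. As $f_K(N)=\pm1$, the first identity in \eqref{eq:twin} shows that
\[
\lambda_K(\eta,\theta)+\lambda_K(\eta,-\theta)\quad\text{is odd for all $\theta$.}
\]
For $t=(\eta,\theta)$, the number $p=P(E_t)$ is $\pm1$ by (c), and is independent of $\theta$. Since $f_K(E_t)=p+2\lambda_K(t)$ lies in $\{0,\pm1\}$, we have $\lambda_K(t)=-pS(\theta)$ with $S(\theta)\in\{0,1\}$. By the parity statement, $S(\theta)+S(-\theta)=1$. On the diagram with neighbors $(\eta,\theta)$ and $(-\eta,\theta')$, the value of $f_K$ is therefore
\[
p-pS(\theta)-pS(-\theta')=-p(S(\theta)-S(\theta')).
\]
Lemma~\ref{lem:arrow} provides $\ell(K)$ and proves (b). For (c), we have $f_K(E_t)=\pm1$ if $t$ is aligned on $K$, and $f_K(E_t)=P(E_t)\ne0$ otherwise.

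Each step reduces the number of maximal nodes, so we eventually reach $K=[s]$.
\end{proof}

\subsection{Consequences}\label{ss:conseq}

Here and below, $C$ denotes an absolute constant, not always the same one.

\begin{corollary}\label{cor:count}
There are at most $C^ss^{2s}$ possibilities for the restriction of $m$ to bounded monochrome stars.
\end{corollary}

\begin{proof}
There are at most $2^ss^{s-k}$ partitions of $[s]$ into $k$ leaves, and there are then at most $2k-2$ proper nodes. Fix a rule for choosing the cycle at each step. The hierarchy is then determined by its leaves and the list of successive targets. This gives at most $\sum_{k\le s}2^ss^{s+k}\le4^ss^{2s}$ hierarchies. There are $2^s$ choices for $\eta$, at most $5^4$ for each $\lambda_J$, and two for the overall sign.
\end{proof}

Let $\emptyset\ne I\ne[s]$. If $I$ is a union of leaves, let $f_I$ be the product of the $f_J$ over the maximal nodes $J\subset I$. Otherwise put $f_I=0$. This function only involves signs in $I\cup\ell(I)$, where $\ell(I)$ now denotes the set of targets of all nodes contained in $I$.

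\begin{corollary}\label{cor:rank}
There is a function $h_I$ on $\bar J$-diagrams, $J=I$, of arbitrary colors such that, for each $I$-part $N$ and all compatible bounded $N'$,
\[
m(N,N')=\rho(N)h_I(N')
\]
for some $\rho(N)\in\bQ$. Here $N$ may be unbounded and may have any colors. If $N$ is bounded and monochrome, we can take $\rho(N)=f_I(N)$.
\end{corollary}

\begin{proof}
On bounded monochrome stars, multiplying out gives $m=\pm\sum\prod_K\Lambda_K$, summed over the partitions of $[s]$ into nodes $K$. If the star splits along $I$, only partitions refining $\{I,\bar I\}$ contribute. So $m(N,N')=\pm f_I(N)f_{\bar I}(N')$ in this case. For general bounded $N'$, Proposition~\ref{prop:ratio} applied to $\bar I$ shows that $m(-,N')$ is a multiple of some $m(-,E_t)$. On monochrome diagrams it is thus a multiple of $f_I$, and this defines $h_I(N')$; we take $h_I=0$ if $f_I=0$. Finally, for any $N$, the same proposition shows that $m(N,-)$ is a multiple of some $m(E_t,-)=f_I(E_t)h_I$.
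\end{proof}

\section{The upper bound}\label{s:upper}

\subsection{The main result}

We continue to consider stars whose center has color $c$.

\begin{proposition}\label{prop:ext}
In each of the following cases, once the values of a weight on the \defn{known} stars are fixed, there are at most $C^s$ possibilities for its values on the \defn{marked} stars.
\begin{enumerate}
\item The known stars are the bounded monochrome ones. The marked stars are the bounded ones with exactly one neighbor $b$ of a given color $d\ne c$, and all other neighbors of color $c$.
\item The known stars are the bounded ones. The marked stars are the unbounded ones.
\end{enumerate}
\end{proposition}

We treat the two cases together. In case (b), we regard the empty slots as filled by $b=\infty$. The \defn{site} of a marked star is the set of slots filled by $b$, together with the sign vector of $b$ in case (a). Order the sites linearly, with smaller sets of slots first. All weights below have the fixed values on known stars, and we fix one set of data as in Proposition~\ref{prop:hier} for them.

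Call a site $\tau$ \defn{free} for $m$ if it is the first site at which $m$ differs from some other weight $m'$. Put $\Delta=m'-m$. Write the slots of $\tau$ as $(i,t_i)$ with $i\in I$. In case (a), $t$ is the sign vector of $b$. In case (b), extend $t$ to $[s]$ in some fixed way. We will use the following observation.
\begin{itemize}
\item[$(\ast)$] Suppose the star of $x$ has site $\tau$. Add a point, of color $c$ in case (a), that does not displace $b$ from any slot and does not become a neighbor in any order of $\bar I$. Then $\Delta$ is unchanged.
\end{itemize}
Indeed, all the other cells appearing in (A) have known stars or stars with earlier sites.

\subsection{Free sites}

\begin{lemma}\label{lem:test}
Suppose $\tau$ is free for $m$. There is a star $X_\tau$ with site $\tau$, depending only on $\tau$ and the known values, such that $\Delta(X_\tau)\ne0$. If $I$ is proper, then $X_\tau$ splits along $I$, and its $\bar I$-part $N'$ satisfies $f_I(E_t)h_I(N')\ne0$.
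\end{lemma}

\begin{proof}
Start with a star with site $\tau$ and $\Delta\ne0$. Add a point of color $c$ with sign vector $-t$, next to the center in the orders of $I$ and at an end of the other orders. By $(\ast)$ we still have $\Delta\ne0$. The new $I$-part $B$ consists of the center, $b$, and the new point, and it depends only on $\tau$. If $I=[s]$, take $X_\tau=B$.

Otherwise, Corollary~\ref{cor:rank} shows that $\Delta(B,-)$ is a non-zero multiple of $h_I$; in case (a) we only consider monochrome $\bar I$-parts. The relevant values of $h_I$ are known. So we may take for $X_\tau$ any marked star with parts $(B,N')$ and $h_I(N')\ne0$. One of $m$ and $m'$ is non-zero on $X_\tau$, and hence on $(X_\tau)_{-t}$, which has the same parts. By Lemma~\ref{lem:twin}, it is non-zero on $(X_\tau)_t$, which has parts $(E_t,N')$.
\end{proof}

Let $Y=Ay$ be a marked star whose site is earlier than $\tau$. Let $I_0$ be the set of $i\in I$ such that $b$ fills the slot $(i,t_i)$ in $Y$, and assume $I_0\ne\emptyset$. Call a new point $x$ of color $c$ \defn{admissible} if:
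\begin{itemize}
\item for $i\in I$, the point $b$ fills the slot $(i,t_i)$ of $x$ over $A$;
\item for $i\notin I$, the points $x$ and $y$ lie in different gaps of $A$, and in case (a) the point $b$ has sign $t_i$ over $x$.
\end{itemize}
Such points exist. They share a gap with $y$ exactly in the orders of $I_0$, and in each of these $x$ may be put on either side of $y$.

\begin{lemma}\label{lem:replace}
Suppose $\tau$ is free for $m$ and $x$ is admissible. If $x$ lies between $y$ and $b$ in every order of $I_0$, then $m(y|Ax)=m(y|A)$. Otherwise $m(y|Ax)=0$.
\end{lemma}

\begin{proof}
Enlarge $A$ to $A'$ by inserting the neighbors of $X_\tau$ other than $b$, each on its proper side of $x$, as follows. In an order of $\bar I$, put them all in the gap of $x$. In an order $i\in I$, put those with sign $-t_i$ in the gap of $x$ if $i\notin I_0$, and in the next gap on that side if $i\in I_0$. Those with sign $t_i$ occur only in case (a), and go at the end of the order. Keep the inserted points in their original relative order.

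No inserted point lies in a gap of $y$, so the stars of $y$ are unchanged. The star of $x$ over $b$ and the inserted points has the diagram of $X_\tau$ in case (a), and is isomorphic to $X_\tau$ in case (b). By $(\ast)$, we get $\Delta(x|A')=\Delta(X_\tau)\ne0$. If $x$ is between $y$ and $b$ throughout $I_0$, then $\Delta(x|A'y)$ has the same value. Otherwise $y$ displaces $b$ from a slot, and $\Delta(x|A'y)=0$.

The weights $m$ and $m'$ agree on the stars of $y$ over $A$ and $Ax$. Subtracting their equations (F) gives $\Delta(x|A')m(y|Ax)=m(y|A)\Delta(x|A'y)$, and the lemma follows.
\end{proof}

Define a graph $\Gamma$ on $[s]$ by choosing a spanning path in each leaf, and joining $\min J$ to the target of $J$ for each proper node $J$. It has at most $3s$ edges, and each node induces a connected subgraph.

\begin{lemma}\label{lem:few}
Suppose $\tau$ is free for $m$. Then $I$ is connected in $\Gamma$. In case (a) with $I$ proper, $\tau$ is moreover the first among the sites with the same slots and the same signs on $\ell(I)$.
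\end{lemma}

\begin{proof}
We may assume $I$ is proper. If the first claim fails, write $I=I_1\sqcup I_2$ with both sets non-empty and no edges between them, and put $t'=t$. If the second fails, put $I_1=I$ and $I_2=\emptyset$, and let $t'$ be the sign vector of an earlier site of the stated kind. In both cases $f_I=f_{I_1}f_{I_2}$, where $f_\emptyset=1$, and neither factor involves signs in the other set.

Let $N'$ be as in Lemma~\ref{lem:test}. Form a marked star $Y$ from the following parts, which have no neighbors in common. The $\bar I$-part is $N'$. The $I_2$-part, if $I_2\ne\emptyset$, is $E_t$, with the signs of both points on $I_1$ changed to $-t|_{I_1}$. The $I_1$-part has $b$ in the corner $t|_{I_1}$, with sign vector $t'$ in case (a), and a point of color $c$ in the opposite corner. The site of $Y$ is earlier than $\tau$, and $I_0=I_1$.

In each order of $\ell(I)\setminus I$, an admissible point can be put on either side of the center of $Y$. In case (a) this is because $t_i=t'_i$ and $b$ is not a neighbor in that order. So add an admissible point with signs $-t$ on $I_1\cup(\ell(I)\setminus I)$. By Lemma~\ref{lem:replace}, the new star has weight zero, and it has the same site as $Y$. To this star add an admissible point with signs $t$ on the same set. By the lemma again, the weight is still zero. But the star is now bounded and its $I$-part is monochrome, so its weight is $f_{I_1}(E_t)f_{I_2}(E_t)h_I(N')\ne0$. This is a contradiction.
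\end{proof}

\subsection{Counting}

\begin{proof}[Proof of Proposition~\ref{prop:ext}]
Given $m$, let $\tau_1$ be its last free site. Let $\tau_{j+1}$ be its last free site sharing no slot with $\tau_1,\dots,\tau_j$, and continue for as long as possible. The \defn{record} of $m$ is the set of pairs $(\tau_j,m(X_{\tau_j}))$.

The record determines $m$ on marked stars. Indeed, suppose two weights have the same record and first differ at the site $\tau'$. Then $\tau'$ is free for both, so it shares a slot with some $\tau_j$. For the least such $j$ we have $\tau'\le\tau_j$. Equality is excluded by Lemma~\ref{lem:test}. Now apply Lemma~\ref{lem:replace} with $\tau=\tau_j$ to both weights. It equates the value of any star with site $\tau'$ to that of a star in which $b$ fills fewer slots. So the two weights agree at $\tau'$, a contradiction.

It remains to count records. Join two slots if their orders are adjacent in $\Gamma$. This graph has $2s$ vertices and at most $12s$ edges. By Lemma~\ref{lem:few}, the slot sets of the $\tau_j$ are disjoint connected subsets of it. They are determined by their union and a spanning forest, so there are at most $2^{14s}$ choices. A set $I$ contains fewer than $2\#I$ nodes, so the same lemma leaves at most $2^{4s}$ choices for the sites themselves. There are at most $3^{2s}$ choices for the values.
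\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:cube}]
The values on bounded stars with at most one neighbor of color other than $c$ determine the values on all bounded stars. To see this, induct on the number of such neighbors, and expand by \eqref{eq:expand} with $J=[s]$. A term with two or more of them splits along the set $I$ of orders in which one of them is a neighbor. Let $(N,N')$ be its parts. If $f_I=0$ then its weight is zero. Otherwise $I$ is a union of leaves. Let $(N_0,N'_0)$ be the corresponding parts of $X_0$. Corollary~\ref{cor:rank} gives
\[
m(N,N')=m(N,N'_0)\,m(N_0,N')/m(N_0,N'_0),
\]
and the right side is determined by induction.

We now apply Corollary~\ref{cor:count}, then Proposition~\ref{prop:ext}(a) for each $d\ne c$, and then Proposition~\ref{prop:ext}(b). There are at most $C^{(n+1)s}s^{2s}$ possibilities for the values of $m$ on stars with center of color $c$. These determine $m(x|\emptyset)$ by (A). Taking the product over $c$ gives the bound.
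\end{proof}

\section{The lower bound}\label{s:lower}

\subsection{The construction}

For each color $c$, choose a numbering of the orders by $1,\dots,s$, and an index $\ell(j)<j$ for each $j\ge2$. Put $\ell(1)=2$. There are $s!\,(s-1)!$ choices for each color.

We define functions of a point $x$ of color $c$ over an arbitrary $A$, using the choices made for $c$. Let $\gamma_j^\pm$ be 1 if the slot $(j,\pm)$ is filled by a point of color $c$ with sign $+$ in order $\ell(j)$, and 0 otherwise. Let $\beta_j$ be 1 if a single point of color $c$ fills $(1,+),\dots,(j,+)$ and has sign $+$ in order $j+1$, and 0 otherwise. Define $\alpha_j$ like $\beta_j$, with every $+$ replaced by $-$. Put
\[
g_j=\gamma_j^+-\gamma_j^-,\qquad f_1=g_1,\qquad P_j=f_{j-1}g_j,\qquad f_j=\alpha_j+\beta_j-P_j,
\]
where $2\le j\le s$ in the third formula and $2\le j<s$ in the fourth. The function $P_j$ involves only the first $j$ orders. Finally, put $m=-P_s$.

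\begin{proposition}\label{prop:lower}
The function $m$ is a weight. It determines the choices made for each color, up to exchanging the first two orders.
\end{proposition}

This gives the lower bound in Theorem~\ref{thm:cube}. The proof uses three lemmas.

\subsection{Verification}

\begin{lemma}
The function $m$ satisfies (A).
\end{lemma}

\begin{proof}
Let $I$ be the set of orders in which $z$ lies in the gap of the given cell, of color $c$. The pieces of the cell are indexed by the signs $\epsilon\in\{\pm\}^I$ of $z$. Put $\delta_j=\iv{[j]\subset I,\ \sigma(z)=c}$. We show by induction that summing over the coordinates of $\epsilon$ in $[j]$, with the others fixed, gives $\sum P_j=P_j+\delta_j$ and $\sum f_j=f_j$. Here the right sides refer to the original cell. The statement for $P_s$ is (A).

The sum of $g_j$ over $\epsilon_j$ alone telescopes to $g_j$, which treats $f_1$. We have $\sum(\alpha_j+\beta_j)=\alpha_j+\beta_j+\delta_j$, so the claim for $P_j$ implies the claim for $f_j$.

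Consider $P_j=f_{j-1}g_j$. If $j\notin I$ then $g_j$ is constant, and we use induction. If $j\in I$ and $\delta_j=0$, then $f_{j-1}$ does not depend on $\epsilon_j$, and we sum over $\epsilon_j$ first. Suppose $\delta_j=1$, and let $\epsilon'$ consist of the first $j-1$ coordinates. Then $f_{j-1}(\epsilon',+)-f_{j-1}(\epsilon',-)$ is $1$ if $\epsilon'$ is all $+$, is $-1$ if $\epsilon'$ is all $-$, and is $0$ otherwise. Therefore
\[
\sum P_j=f_{j-1}g_j+g_j(+,\dots,+,+)-g_j(-,\dots,-,+)=P_j+1.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:Q}
Let $x,y,b$ have color $c$, and suppose $b$ fills the slots $(1,+),\dots,(j,+)$ of $y$ over $A$. Let $D$ be the set of $i\le j$ such that $x$ is between $y$ and $b$ in order $i$. Then $P_j(x|Ay)=P_j(x|A)$ if $D=\emptyset$, and $P_j(x|Ay)=\iv{D=[j]}$ otherwise. The same holds with $-$ in place of $+$.
\end{lemma}

\begin{proof}
If $D=\emptyset$, then in the first $j$ orders $y$ takes over the upper slots of $x$ that $b$ filled, and has the same signs as $b$. So $P_j$ is unchanged.

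Attach to the factor $f_{j-1}$ the pair $(J,l)=([j-1],j)$, and to $g_j$ the pair $(\{j\},\ell(j))$. We claim that if $D$ meets $J$, then the value of the factor at $(x|Ay)$ is $\iv{J\cup\{l\}\subset D}$. If $J\subset D$, the value is $\iv{b>_lx}-\iv{y>_lx}=\iv{l\in D}$; for $f_{j-1}$ with $j\ge3$, this uses $P_{j-1}=1$, which holds by induction. If $J\not\subset D$, then the factor is $f_{j-1}$ with $j\ge3$. We have $\alpha_{j-1}=\beta_{j-1}=0$, and $P_{j-1}=0$ by induction. This proves the claim. Since each $l$ lies in the other set $J$, the formula follows. The proof for $-$ is the same.
\end{proof}

\begin{lemma}
The function $m$ satisfies (F) when $x$ and $y$ have the same color.
\end{lemma}

\begin{proof}
First consider $g_j$. Condition (F) is trivial unless $x$ and $y$ share a gap in order $j$, say $a<_jx<_jy<_jb$. Regard an endpoint that is missing, or has another color, as lying at $-\infty$ in order $\ell(j)$. Both sides of (F) are then 1 if $a,x,y,b$ is strictly monotone in order $\ell(j)$, and 0 otherwise.

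Condition (F) is preserved by products, so it remains to deduce it for $f=f_j$ from $P=P_j$. Write $\alpha_x,\beta_x,P_x$ for the values at $(x|A)$ and $P'_x$ for $P(x|Ay)$, and similarly for $y$. Thus $P_xP'_y=P_yP'_x$. Let $I$ be the set of $i\le j$ in which $x$ and $y$ share a gap. We may assume $I\ne\emptyset$. Up to exchanging $x$ and $y$, there are three cases.

\textit{Case 1: the orders of $I$ do not all compare $x$ and $y$ in the same way.} Then $f(x|Ay)=-P'_x$ and $f(y|Ax)=-P'_y$. Lemma~\ref{lem:Q} gives $(\alpha_x+\beta_x)P'_y=(\alpha_y+\beta_y)P'_x=0$, and (F) follows.

\textit{Case 2: $x<y$ throughout $I$, and $I\ne[j]$.} We must show
\[
(\alpha_x+\beta_x-P_x)(\beta_y-P'_y)=(\alpha_y+\beta_y-P_y)(\alpha_x-P'_x).
\]
Since $I\ne[j]$, we have $\alpha_x\alpha_y=\beta_x\beta_y=0$. Lemma~\ref{lem:Q} gives $\beta_xP'_y=\alpha_yP'_x=0$, as well as $\alpha_xP'_y=\alpha_xP_y$ and $\beta_yP'_x=\beta_yP_x$. The identity follows.

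\textit{Case 3: $x<y$ throughout $I=[j]$.} Now $P_x=P_y$. Put $e=\iv{x<_{j+1}y}$, so that $f(x|Ay)=\alpha_x+e-P'_x$ and $f(y|Ax)=e+\beta_y-P'_y$. The difference of the two sides of (F) is
\[
\big(\beta_x(e+\beta_y-P'_y)-\beta_y(e+P_x-P'_x)\big)-\big(\alpha_y(e+\alpha_x-P'_x)-\alpha_x(e+P_y-P'_y)\big).
\]
The first bracket vanishes unless a point $b$ of color $c$ fills all the upper slots in $[j]$. In that case $P'_y=1$ and $P'_x=P_x$ by Lemma~\ref{lem:Q}, and both terms in the bracket equal $\iv{x<_{j+1}y<_{j+1}b}$. So it vanishes in any case. The second bracket vanishes in the same way.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
It remains to check (F) when $x$ and $y$ have different colors. Multiply out the definition of $m$. Each term involves the neighbors in just one corner, and vanishes unless that corner is filled by points with the color of the center. So if $m(y|Ax)\ne0$, then in each gap shared by $x$ and $y$, the endpoint on the side of $y$ has the color of $y$. The corresponding slot of $x$ is then filled by the wrong color over both $A$ and $Ay$, and so $m(x|A)=m(x|Ay)$. Thus in all cases
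\[
m(x|A)m(y|Ax)=m(x|Ay)m(y|Ax).
\]
The right side is symmetric in $x$ and $y$, which proves (F).

Finally, we recover the choices for $c$ from the bounded monochrome stars. If all neighbors are simple then $m=\pm\prod_jg_j$. This determines $\ell$ as a map on the set of orders, and the first two orders form its unique 2-cycle. Suppose the first $j$ orders have been identified, with $2\le j<s$. Let one point fill their upper slots, and let all other neighbors be simple. Then $m=\pm f_j\prod_{i>j}g_i$. Among the signs of that point outside $[j]$, this function depends on the $(j+1)$st and on no other. This identifies the next order.
\end{proof}

\end{document}
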